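# Global regularity and relaxation for Casimir dissipation in inviscid fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Casimir dissipation of Gay-Balmaz and Holm modifies an ideal fluid model so that, formally, energy is conserved while a Casimir decays. We ask whether the modified equations can be solved and where their solutions go. In two dimensions we consider the anticipated vorticity equation with a time scale $\theta$ that may depend on the fluid speed. We prove global existence and uniqueness of strong solutions for data of any size, provided $\theta$ vanishes at least logarithmically at stagnation points. Constant $\theta$ is allowed when the flow has a sufficiently strong mean current. The proof rests on an inequality that controls the strain by diffusion along streamlines. With neither restriction, global weak solutions exist, satisfy the exact energy and Casimir balances, and approach the set of steady Euler flows. In three dimensions, explicit helical waves blow up in finite time, which answers negatively, on the torus, a question left open by Gay-Balmaz and Holm.

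**Contents.** 1 Introduction · 2 Selective decay for weak solutions: General theory · 3 Global regularity in two dimensions · 4 Three-dimensional examples · 5 Conclusion

## 1 Introduction

### 1.1 Selective decay and its analysis

An ideal fluid conserves its energy and also its Casimirs, such as enstrophy in 2D and helicity in 3D. Weak dissipation affects these invariants unequally. In 2D turbulence the enstrophy falls while the energy hardly changes, and large coherent flows emerge. This is the *selective decay* of Matthaeus and Montgomery [1980].

Gay-Balmaz and Holm [2013] built this behaviour into the equations of motion. Given a Lie–Poisson system with Hamiltonian $h$, a Casimir $C$ and a positive bilinear form $\gamma_\mu$ that may depend on the state $\mu$, they set

$$\frac{dF}{dt}=\{F,h\}-\theta\,\gamma_\mu\!\left(\Big[\frac{\delta F}{\delta\mu},\frac{\delta h}{\delta\mu}\Big],\Big[\frac{\delta C}{\delta\mu},\frac{\delta h}{\delta\mu}\Big]\right).$$

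Their main result is that $h$ is constant and $C$ is nonincreasing along smooth solutions. In 2D the construction recovers the anticipated vorticity method (AVM) of Sadourny and Basdevant [1985]. They point out that a rigorous analysis of the AVM is lacking, and they leave open whether the 3D equations have unique global strong solutions.

**Earlier work.** Gay-Balmaz and Holm [2014] extended the construction to magnetohydrodynamics and identified the expected end states with energy–Casimir equilibria. Chavanis [2014] derived the AVM with a variable coefficient from a maximum entropy production principle. He showed formally that all convex Casimirs decay, and expected convergence to a steady Euler flow. Bressan et al. [2025] studied relaxation criteria for such brackets, mainly in finite dimensions and numerically. To our knowledge, no existence, uniqueness or long-time theorem has been proved for the nonlinear AVM equation.

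Rigorous results exist for two neighbouring models. The energy-constrained Navier–Stokes equations were analysed by Caglioti, Pulvirenti and Rousset [2009] and by Brzeźniak, Dhariwal and Mariani [2018]; see Luesink et al. [2026] for their bracket formulation. Those equations contain a full Laplacian, whereas the AVM diffuses only along the unknown streamlines. Moffatt's magnetic relaxation equations have a similar degeneracy. For their unregularized 2D form, Brenier [2014] constructed global dissipative solutions, and Beekie, Friedlander and Vicol [2022] proved global regularity near a uniform field.

**Plan of the paper.** The rest of this section sets up the 2D equations and states the results. Section 2 proves the balance laws and the relaxation of weak solutions. Section 3 proves the streamline inequality and global regularity. Section 4 constructs the 3D blow-up, and Section 5 lists what remains open.

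### 1.2 2D flows

We work on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. An overbar denotes the spatial mean, and

$$v^\perp=(-v_2,v_1),\qquad \omega=\partial_1u_2-\partial_2u_1,\qquad X=u\cdot\nabla .$$

Let $\mathcal H$ be either the space of all divergence-free $L^2$ fields or its subspace of mean-zero fields. Let $\mathbb P$ be the orthogonal projection onto $\mathcal H$. We study

$$\partial_tu=\mathbb P\big[(\theta X\omega-\omega)\,u^\perp\big],\qquad \theta=\theta(|u|),\tag{1.1}$$

whose curl is

$$\partial_t\omega+X\omega=X(\theta X\omega).\tag{1.2}$$

For mean-zero fields, (1.2) is the Gay-Balmaz–Holm equation for enstrophy, with their operator $\theta L$ taken to be multiplication by $\theta(|u|)$. On the larger space, (1.1) is its velocity form, in which the mean current evolves too. Constant $\theta$ gives the classical AVM with $L=\mathrm{Id}$.

**Definition 1.1.** A time scale $\theta=\sigma^2$ is *admissible* if $\sigma\in C^\infty(0,\infty)$ is positive and bounded, and $r|\sigma'(r)|\le\kappa\sigma(r)$ for some $\kappa$. It is *smooth* if, in addition, $v\mapsto\sigma(|v|)$ extends to a $C^\infty$ function on $\mathbb R^2$.

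We write $\sigma$ for $\sigma(|u|)$ and set

$$b=\sigma u,\qquad y=b\cdot\nabla\omega=\sigma X\omega .$$

The map $u\mapsto b$ is Lipschitz, and

$$|u|\,|\nabla\sigma|\le\kappa\sigma|\nabla u|.\tag{1.3}$$

**Definition 1.2.** A *weak solution* is a curve $u\in C_t\mathcal H$ with $\omega\in L^\infty_tL^\infty_x$, together with $y\in L^2_tL^2_x$ (locally in time), such that $\partial_tu=\mathbb P(yb^\perp-\omega u^\perp)$ and, for almost every $t$,

$$\int y\varphi\,dx=-\int\omega\operatorname{div}(\varphi b)\,dx\qquad\text{for all }\varphi\in H^1(\mathbb T^2).\tag{1.4}$$

It is *strong* if also $\omega\in L^\infty_tW^{1,4}_x$ and $y\in L^2_tH^1_x$.

**Standard estimates.** For $2\le p<\infty$ we use

$$\|u-\bar u\|_\infty\le C_0\|\omega\|_\infty,\qquad\|\nabla u\|_p\le Cp\|\omega\|_p,\qquad\|f\|_p\le C\sqrt p\,\|f\|_{H^1},\tag{1.5}$$

and the logarithmic inequality of Beale–Kato–Majda type

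$$\|\nabla u\|_\infty\le C(1+\|\omega\|_\infty)\log(e+\|\nabla\omega\|_4).\tag{1.6}$$

**Question.** For Euler's equations, $\ell\approx\log\|\nabla\omega\|_4$ grows at the rate $\|\nabla u\|_\infty$, and (1.6) gives $\dot\ell\le C\ell$. Commuting a derivative through the diffusion in (1.2) produces the *square* of $\nabla u$. The same argument then gives only $\dot\ell\le C\ell^2$, which permits blow-up. Can diffusion along streamlines pay for the extra factor?

### 1.3 Main results

It can, apart from a logarithmic loss at stagnation points.

**Theorem 1.3 (Global regularity).** *Let $\theta$ be admissible and let $u_0\in\mathcal H$ have $\omega_0\in W^{1,4}$. Assume one of the following:*

$$\text{(A)}\quad\sup_{r>0}\theta(r)\log(e+1/r)<\infty,\qquad\qquad\text{(B)}\quad\overline{|u_0|^2}>2C_0^2\|\omega_0\|_\infty^2 .$$

*Then (1.1) has a unique global strong solution, and $\|\nabla\omega(t)\|_4\le\exp(Ce^{Ct})$. If $\theta$ is smooth and $u_0\in C^\infty$, the solution is $C^\infty$.*

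Condition (A) restricts neither the data nor the size of $\theta$. It holds for $\theta_0/\log(e+\epsilon/r)$, and for smooth choices that equal a constant $\theta_0$ at all speeds above an arbitrarily small $\epsilon$. Condition (B) allows constant $\theta$ and arbitrarily large $\nabla\omega_0$, but requires a mean current.

**Theorem 1.4 (Selective decay).** *Let $\theta$ be admissible, for instance constant, and let $u_0\in\mathcal H$ have $\omega_0\in L^\infty$. Then a global weak solution exists. Every global weak solution has the following properties.*

1. *For all $t\ge0$ and all $\Phi\in C^2(\mathbb R)$,*
$$\|u(t)\|_2=\|u_0\|_2,\qquad\int\Phi(\omega(t))\,dx+\int_0^t\!\!\int\Phi''(\omega)\,y^2\,dx\,dt'=\int\Phi(\omega_0)\,dx.\tag{1.7}$$
2. *As $t\to\infty$, $u(t)$ approaches, in $C^\beta$ for every $\beta<1$, a nonempty compact connected set of steady Euler flows. Each of these flows has the initial energy. Each has strictly less than the initial enstrophy, unless $u_0$ is steady.*

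The 3D result is Theorem 4.1.

## 2 Selective decay for weak solutions: General theory

### 2.1 Energy and Casimirs

**Proposition 2.1.** *Every weak solution satisfies (1.7). In particular,*

$$\|\omega(t)\|_\infty\le\|\omega_0\|_\infty,\qquad\int_0^t\|y\|_2^2\,dt'\le\tfrac12\|\omega_0\|_2^2.\tag{2.1}$$

*Proof.* Energy is conserved because $\partial_tu\in L^2_tL^2_x$ and $b^\perp\cdot u=u^\perp\cdot u=0$.

For the Casimirs we use the commutator lemma of DiPerna and Lions [1989, Lemma II.1], in the manner of Le Bris and Lions [2008]. Let $J_\epsilon$ be an even mollifier, $w\in W^{1,4}$ and $f\in L^4$. The lemma states that

$$R_\epsilon(w,f)=w\cdot\nabla J_\epsilon f-J_\epsilon(w\cdot\nabla f)$$

satisfies $\|R_\epsilon\|_2\le C\|\nabla w\|_4\|f\|_4$ and tends to zero in $L^2$.

Put $\omega_\epsilon=J_\epsilon\omega$ and $\beta_\epsilon=\Phi'(\omega_\epsilon)$. Since $\partial_t\omega=\operatorname{div}(by-u\omega)$ and $\int\beta_\epsilon X\omega_\epsilon=0$,

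$$\frac d{dt}\int\Phi(\omega_\epsilon)=-\int y\,b\cdot\nabla J_\epsilon\beta_\epsilon+\int\beta_\epsilon R_\epsilon(u,\omega).$$

The last term tends to zero in $L^1_t$. By (1.4),

$$b\cdot\nabla J_\epsilon\beta_\epsilon=J_\epsilon\big[\Phi''(\omega_\epsilon)\big(J_\epsilon y+R_\epsilon(b,\omega)\big)\big]+R_\epsilon(b,\beta_\epsilon).$$

This converges to $\Phi''(\omega)y$ in $L^2_tL^2_x$, because $\beta_\epsilon\to\Phi'(\omega)$ in $L^4$. Integrating in time gives (1.7). The choices $\Phi=|\omega|^p$, with $p\to\infty$ and with $p=2$, give (2.1). ∎

By (1.5), $u(t)$ is therefore bounded in every $W^{1,p}$ with $p<\infty$. The equation also gives

$$\|u(t')-u(t)\|_2\le C\big(|t'-t|+|t'-t|^{1/2}\big).\tag{2.2}$$

### 2.2 Relaxation to steady flows

The next lemma lets us pass to the limit in (1.4), although $\sigma$ may degenerate where $u=0$.

**Lemma 2.2.** *Let $\sigma_n^2$ and $\sigma^2$ be admissible, with $\sigma_n\to\sigma$ locally uniformly on $(0,\infty)$. Let $u_n$ be continuous divergence-free fields on $[0,T]\times\mathbb T^2$ with uniformly bounded vorticities, converging uniformly to $u$. Suppose $(u_n,\sigma_n,y_n)$ satisfies (1.4) and $y_n\rightharpoonup y_*$ in $L^2$. Then $(u,\sigma,y_*\mathbf 1_{\{u\ne0\}})$ satisfies (1.4). If $y_*=0$, then $\operatorname{div}(u\omega)=0$.*

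*Proof.* Let $\varphi\in L^2_tH^1_x$ have compact support in the open set $\{u\neq0\}$. For large $n$ we may test (1.4) with $\varphi/\sigma_n(|u_n|)$. In the limit,

$$\iint y_*\varphi/\sigma=-\iint\omega\operatorname{div}(\varphi u).\tag{2.3}$$

Let $\chi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\delta=\chi(|u|/\delta)$. As $\delta\to0$,

$$|u||\nabla\chi_\delta|\le C|\nabla u|\mathbf 1_{\{\delta\le|u|\le2\delta\}}\to0\quad\text{in }L^1 .$$

Moreover $\nabla b=0$ almost everywhere on $\{u=0\}$. Taking $\varphi=\chi_\delta\sigma\phi$ in (2.3), with $\phi$ smooth, and letting $\delta\to0$ proves the first claim. Taking $\varphi=\chi_\delta\phi$ proves the second. ∎

*Proof of Theorem 1.4(2).* The trajectory is continuous and precompact in $C^\beta$. Its limit set is therefore nonempty, compact and connected, and it attracts the trajectory.

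Suppose $u(t_n)\to u_*$ with $t_n\to\infty$. By (2.1) there are $\epsilon_n>0$ tending to zero with $\int_{t_n}^\infty\|y\|_2^2\le\epsilon_n^2$. Choose $t_n'\in[t_n,t_n+\epsilon_n]$ at which (1.4) holds and $\|y(t_n')\|_2^2\le\epsilon_n$. By (2.2) and compactness, $u(t_n')\to u_*$ uniformly.

Lemma 2.2, applied to these time-independent fields, gives $\operatorname{div}(u_*\omega_*)=0$. Thus $u_*\cdot\nabla u_*$ has zero curl and zero mean, so it is a gradient. Hence $u_*$ is a steady Euler flow.

The energy passes to the limit, and lower semicontinuity gives

$$\|\omega_*\|_2^2\le\|\omega_0\|_2^2-2\int_0^\infty\|y\|_2^2\,dt .$$

If the integral vanishes, Lemma 2.2 gives $\operatorname{div}(u\omega)=0$ for almost every $t$. Then $\partial_tu=0$ and $u_0$ is steady. ∎

The existence claim in Theorem 1.4 is proved in §3.4.

## 3 Global regularity in two dimensions

### 3.1 An inequality along streamlines

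In this subsection time is frozen, $\theta$ is smooth, and $u$ is a smooth divergence-free field with flow $\phi_\tau$. Fix $M\ge1$ with

$$\|u\|_\infty+\|\omega\|_\infty+\sup\sigma+\kappa\le M.$$

Constants depend only on $M$.

**Lemma 3.1 (Trace on a streamline).** *For every Lipschitz function $F\ge0$ on $\mathbb T^2$,*

$$\sup_x\int_0^1(|u|^2F)(\phi_\tau x)\,d\tau\le C\|F\|_{W^{1,1}} .$$

*Proof.* Lift to $\mathbb R^2$, where $u=\nabla^\perp\Psi$ and $\Delta\Psi=\omega$. The integral vanishes if $u(x)=0$. Otherwise, by Sard's theorem and continuity in $x$, we may assume that $\lambda=\Psi(x)$ is a regular value.

The orbit segment lies in the ball $B(x,M)$. Let $\chi$ be a cutoff equal to $1$ there and supported in $B(x,M+1)$. With $dl$ denoting arclength, the divergence theorem gives

$$\int_{\{\Psi=\lambda\}}\chi F|u|\,dl=\int_{\{\Psi<\lambda\}}\operatorname{div}(\chi F\nabla\Psi)\,dx\le C\|F\|_{W^{1,1}}.$$

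Along the orbit $dl=|u|\,d\tau$. It remains to bound how often the segment covers a point.

A nonperiodic orbit is injective. A periodic orbit of least period $P$ is a Jordan curve, of length $l$, enclosing an area $A$. Stokes' theorem, the isoperimetric inequality and Cauchy–Schwarz give

$$\int_0^P|u|^2d\tau\le MA\le\frac{Ml^2}{4\pi}\le\frac{MP}{4\pi}\int_0^P|u|^2d\tau .$$

Hence $P\ge4\pi/M$, and each point is covered at most $1+M/4\pi$ times. ∎

Define the *truncated strain*

$$\Sigma=\min\{|\nabla u|,\ \log(e+1/|u|)\},$$

with $\Sigma=|\nabla u|$ where $u=0$. It is large only where the fluid is almost at rest.

**Proposition 3.2 (Streamline inequality).** *For every smooth $g$ and every $\epsilon>0$,*

$$\int\theta|\nabla u|^2g^2\le\epsilon\int\theta|Xg|^2+C\int\theta\Sigma^2g^2+C_\epsilon\big(1+\|y\|_2^2\big)\int g^2.\tag{3.1}$$

*Proof.* **Step 1: the acceleration controls the strain.** Put $a=Xu$, and $S=|a|/|u|$ where $u\ne0$. At such a point choose axes with $u=|u|e_1$. Then $a/|u|=(\partial_1u_1,\partial_1u_2)$, while $\partial_2u_2=-\partial_1u_1$ and $\partial_2u_1=\partial_1u_2-\omega$. Therefore

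$$S\le|\nabla u|\le\sqrt2\,S+M.\tag{3.2}$$

**Step 2: the dissipation controls the acceleration.** We have $\operatorname{curl}a=X\omega$ and $\operatorname{div}a=\partial_iu_j\partial_ju_i$. By (1.3), $|\nabla\sigma||a|\le C|\nabla u|^2$. Apply the identity $\|\nabla w\|_2^2=\|\operatorname{curl}w\|_2^2+\|\operatorname{div}w\|_2^2$ to $w=\sigma a$. This gives

$$\|\sigma\nabla a\|_2\le C\big(\|y\|_2+\|\nabla u\|_4^2\big)\le C(1+\|y\|_2).\tag{3.3}$$

**Step 3: exponential integrability on each streamline.** Expanding the exponential and using (1.5), we find $c=c(M)>0$ with $\|e^{c|\nabla u|}\|_2\le C$. Set

$$F=\sigma|u|e^{cS},$$

extended by zero to $\{u=0\}$. Where $u\ne0$ we have $|u||\nabla S|\le|\nabla a|+|\nabla u|^2$, so

$$|\nabla F|\le Ce^{c|\nabla u|}\big(|\nabla u|+|\nabla u|^2+\sigma|\nabla a|\big).$$

Thus $F$ is Lipschitz, and (3.3) gives $\|F\|_{W^{1,1}}\le C(1+\|y\|_2)$. By Lemma 3.1, the function $V=|u|^2F$ satisfies

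$$\sup_x\int_0^1V(\phi_\tau x)\,d\tau\le C(1+\|y\|_2).$$

Every smooth $G\ge0$ obeys $G(x)\le\int_0^1(G+|XG|)(\phi_{-\tau}x)\,d\tau$. Multiply by $V(x)$, integrate, and use that $\phi_\tau$ preserves area. We obtain

$$\int VG\le C(1+\|y\|_2)\int\big(G+|XG|\big).\tag{3.4}$$

**Step 4: a pointwise alternative.** Suppose $u\neq0$.

- If $cS\le6\log(M/|u|)$, then (3.2) gives $|\nabla u|\le C\Sigma$.
- Otherwise $|u|^3e^{cS}\ge e^{cS/2}$, and (3.2) gives $|\nabla u|^2\le C|u|^3e^{cS}$.

In both cases, and trivially where $u=0$,

$$\theta|\nabla u|^2\le C\theta\Sigma^2+C\sigma V.$$

Let $I$ be the left side of (3.1), and take $G=\sigma g^2$ in (3.4). By (1.3), $|XG|\le2|g||\sigma Xg|+\kappa\sigma|\nabla u|g^2$. Hence

$$I\le C\int\theta\Sigma^2g^2+C(1+\|y\|_2)\,\|g\|_2\big(\|g\|_2+\|\sigma Xg\|_2+I^{1/2}\big).$$

Young's inequality gives (3.1). ∎

**Remark 3.3 (Relation to partial dissipation).** Pairing dissipation in one direction with a trace bound on lines in that direction is familiar for fixed coordinate directions; see Cao and Wu [2011]. Here the lines are streamlines of a field with no a priori Lipschitz bound, and they may contain stagnation points. Inequality (3.1) is useful because $\|y\|_2^2$ is the enstrophy dissipation rate, which is integrable in time by (2.1).

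### 3.2 Uniqueness

**Proposition 3.4.** *For any admissible $\theta$, two strong solutions with the same initial data coincide.*

*Proof.* Let $u,\tilde u$ be strong solutions on $[0,T]$. Constants may depend on their norms, and $X,\sigma,\theta,b$ refer to $u$. Put

$$v=u-\tilde u,\qquad w=\omega-\tilde\omega,\qquad\xi=-v^\perp,\qquad\rho=b\cdot\xi .$$

Then $\operatorname{div}\xi=w$, $\operatorname{curl}\xi=0$ and $|b-\tilde b|\le C|v|$. Subtracting the equations gives

$$\frac12\frac d{dt}\|v\|_2^2=-\int(v\cdot\nabla\tilde u)\cdot v+\int\sigma\rho\,Xw+\int\rho\,(b-\tilde b)\cdot\nabla\tilde\omega+\int\tilde y\,(b-\tilde b)\cdot\xi .$$

The first term is at most $C\|v\|_2^2$.

For the second term, write $Xw=\operatorname{div}(X\xi-\xi\cdot\nabla u)$. Since $\xi$ is curl-free, (1.3) gives

$$|\nabla(\sigma\rho)-\theta X\xi|\le C\theta|v|,\qquad|\nabla\rho-\sigma X\xi|\le C|v|.$$

After integration by parts, the second term is therefore at most $-\frac12\|\sigma X\xi\|_2^2+C\|v\|_2^2$.

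The third term is at most

$$C\|\rho\|_4\|v\|_2\|\nabla\tilde\omega\|_4\le C\|\rho\|_{H^1}\|v\|_2\le\tfrac12\|\sigma X\xi\|_2^2+C\|v\|_2^2 .$$

For the fourth term we follow Yudovich [1963]. Put $E=\|v\|_2^2$. By (1.5) and the boundedness of $v$, this term is at most $C\sqrt p\,\|\tilde y\|_{H^1}E^{1-1/p}$, with $C$ independent of $p\ge2$. Altogether,

$$\dot E\le C\sqrt p\,(1+\|\tilde y\|_{H^1})E^{1-1/p},\qquad E(0)=0 .$$

It follows that $E(t)\le(C'p^{-1/2})^p$ on $[0,T]$. Letting $p\to\infty$ gives $E=0$. ∎

### 3.3 Continuation of smooth solutions

**Proposition 3.5.** *Let $\theta$ be smooth, for instance constant, and let $u_0\in\mathcal H\cap C^\infty$. Then (1.1) has a unique maximal smooth solution on an interval $[0,T_*)$. If $T_*<\infty$, then*

$$\int_0^{T_*}\|\theta\Sigma\|_\infty\,dt=\infty.\tag{3.5}$$

*Proof.* **Step 1: local existence.** Fix $m\ge3$ and put $N^2=4+\|u\|_2^2+\|\omega\|_{H^m}^2$. For $|\alpha|\le m$, the equation $\partial_t\omega+X\omega=\operatorname{div}(by)$ gives

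$$\frac12\frac d{dt}\|\partial^\alpha\omega\|_2^2+\|\partial^\alpha y\|_2^2=\int\partial^\alpha y\,[\partial^\alpha,b]\!\cdot\!\nabla\omega+\int\partial^\alpha\omega\,\Big(\operatorname{div}\big([\partial^\alpha,b]y\big)-[\partial^\alpha,u]\!\cdot\!\nabla\omega\Big).$$

Each commutator term is a sum of products $\partial^\beta f_1\,\partial^\gamma f_2$ with $|\beta|+|\gamma|\le m$, where $f_1\in\{\nabla b,\nabla u\}$ and $f_2\in\{\omega,y\}$. The Moser estimates [Taylor 2011, Ch. 13, §3] give

$$\|\partial^\beta f_1\partial^\gamma f_2\|_2\le C\big(\|f_1\|_\infty\|f_2\|_{H^m}+\|f_1\|_{H^m}\|f_2\|_\infty\big),\qquad\|b\|_{H^{m+1}}\le C(\|u\|_\infty)N .$$

Consequently,

$$\frac d{dt}N^2+\|y\|_{H^m}^2\le C(1+\|y\|_\infty)N^2,\tag{3.6}$$

where $C$ depends on $m$, $\sigma$ and an upper bound for $\|u\|_{W^{1,\infty}}$.

The same computation applies to Fourier–Galerkin truncations of (1.1), which also conserve energy. For $m=3$ the right side of (3.6) is bounded by a function of $N$. This bounds the truncations on a time interval that depends only on $\|u_0\|_{H^4}$. On that interval (3.6) is linear in $N^2$ for every $m$. Compactness then yields a smooth solution. It is unique by Proposition 3.4, and it continues as long as $\|\omega\|_{H^3}$ stays bounded.

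**Step 2: the vorticity gradient.** By Proposition 2.1, the constant $M$ of §3.1 can be chosen independently of time. Put

$$z=\nabla\omega,\qquad\Gamma=1+|z|^2,\qquad\eta=\theta X\omega .$$

Differentiating (1.2) and using (1.3), we get

$$\partial_tz_j+Xz_j+\partial_ju\cdot z=X\partial_j\eta+\partial_ju\cdot\nabla\eta,\qquad|\nabla\eta-\theta Xz|\le C\theta|\nabla u||z| .$$

Multiply by $\Gamma z_j$, sum over $j$, and integrate the term $X\partial_j\eta$ by parts. Since $Xz\cdot X(\Gamma z)\ge\Gamma|Xz|^2$ and $|X(\Gamma z)|\le3\Gamma|Xz|$, Young's inequality gives

$$\frac14\frac d{dt}\|\Gamma\|_2^2+\frac12\int\theta\Gamma|Xz|^2\le\|\nabla u\|_\infty\|\Gamma\|_2^2+C\int\theta|\nabla u|^2\Gamma^2 .$$

Apply (3.1) with $g=\Gamma$ and $\epsilon$ small. We have $|X\Gamma|^2\le4\Gamma|Xz|^2$ and $\theta\Sigma^2\le\|\theta\Sigma\|_\infty\|\nabla u\|_\infty$. Therefore

$$\frac d{dt}\|\Gamma\|_2^2+\int\theta\Gamma|Xz|^2\le C\Big(1+\|y\|_2^2+(1+\|\theta\Sigma\|_\infty)\|\nabla u\|_\infty\Big)\|\Gamma\|_2^2.\tag{3.7}$$

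For $\ell=\log(e+\|\Gamma\|_2^2)$, inequality (1.6) now gives

$$\dot\ell\le C\|y\|_2^2+C\big(1+\|\theta\Sigma\|_\infty\big)\ell,\tag{3.8}$$

with $C=C(M)$.

Suppose $T_*<\infty$ and the integral in (3.5) is finite. By (2.1) and (3.8), $\ell$ is bounded on $[0,T_*)$, and so is $\|\nabla u\|_\infty$. Then (3.7) bounds $\sigma Xz$ in $L^2_tL^2_x$. Since $|\nabla y|\le|\sigma Xz|+C|\nabla u||z|$, we obtain

$$y\in L^2(0,T_*;H^1).\tag{3.9}$$

**Step 3: higher derivatives.** Split the Fourier series of $y$ at frequency $N$, as in Brezis and Gallouet [1980]. This gives

$$\|y\|_\infty\le C\sqrt{\log N}\,\|y\|_{H^1}+CN^{-1}\|y\|_{H^2}.$$

Inserting this in (3.6) and absorbing the last term, we find

$$\frac d{dt}N^2\le C(1+\|y\|_{H^1})N^2\log N .$$

By (3.9), $N$ is bounded on $[0,T_*)$. This contradicts maximality. ∎

**Remark 3.6 (Constant time scale).** For the classical AVM, (3.5) shows that a smooth solution cannot break down while $|u|$ is bounded away from zero.

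### 3.4 Global solutions

*Proof of existence in Theorem 1.4.* Put $r_n=(r^2+n^{-2})^{1/2}$ and

$$\sigma_n(r)=\sigma(r_n)\,r^2/r_n^2 .$$

The time scales $\theta_n=\sigma_n^2$ are smooth and uniformly bounded, and they are admissible with constant $\kappa+2$. Since $\log(e+1/r)\le\log(e+1/r_n)+\log(r_n/r)$,

$$\theta_n(r)\log(e+1/r)\le\theta(r_n)\big(\log(e+1/r_n)+1\big).\tag{3.10}$$

Thus each $\theta_n$ satisfies (A). By Proposition 3.5, the equation with time scale $\theta_n$ and data $J_{1/n}u_0$ has a global smooth solution $u_n$.

The bounds (2.1) and (2.2) are uniform in $n$. Along a subsequence, and on every bounded time interval, $u_n\to u$ and $b_n\to b$ uniformly, $\omega_n\rightharpoonup\omega$ weakly-$*$ in $L^\infty$, and $y_n\rightharpoonup y_*$ in $L^2$. By Lemma 2.2, $y=y_*\mathbf 1_{\{u\ne0\}}$ satisfies (1.4). Since $y_nb_n^\perp\rightharpoonup y_*b^\perp=yb^\perp$, the limit is a weak solution. ∎

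*Proof of Theorem 1.3.* We first bound $\|\theta_n\Sigma_n\|_\infty$ uniformly in $t$ and in large $n$. Under (A), this follows from (3.10).

Under (B), put $\mu=C_0\|\omega_0\|_\infty$. By (1.5) and (2.1), $\|u_n-\bar u_n\|_\infty\le\mu$. Conservation of energy then gives $|\bar u_n|^2\ge\overline{|J_{1/n}u_0|^2}-\mu^2$. Hence

$$|u_n|\ge\Big(\overline{|J_{1/n}u_0|^2}-\mu^2\Big)^{1/2}-\mu .$$

By (B), the right side is bounded below by a positive constant for large $n$. So $\Sigma_n$ is uniformly bounded.

In either case, (3.8) and (2.1) give $\ell_n(t)\le Ce^{Ct}$. The argument leading to (3.9) bounds $y_n$ in $L^2(0,T;H^1)$ for every $T$. These bounds pass to the limit, and now $y_n=b_n\cdot\nabla\omega_n\rightharpoonup b\cdot\nabla\omega=y$. The limit is therefore a global strong solution with the stated growth bound. It is unique by Proposition 3.4.

If $\theta$ and $u_0$ are smooth, the same bound on $\theta\Sigma$ applies to the maximal smooth solution. That solution is global by (3.5), and it coincides with the strong one. ∎

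## 4 Three-dimensional examples

**The equations.** On $\mathbb T^3$, let $\mathbf m$ be divergence-free and set

$$\boldsymbol\omega=\operatorname{curl}\mathbf m,\qquad\mathbf u=K\mathbf m,\qquad K=(1-\alpha^2\Delta)^{-j},\quad j\ge0 .$$

The case $j=0$ corresponds to Euler's equations. The cases $j\geq1$ are the alpha regularizations that Gay-Balmaz and Holm [2013] suggest for controlling vortex stretching. The energy is $\frac12\int\mathbf m\cdot\mathbf u$ and the helicity is $H=\frac12\int\mathbf m\cdot\boldsymbol\omega$. In velocity form, their equation reads

$$\partial_t\mathbf m+(\boldsymbol\omega-\mathbf B)\times\mathbf u=-\nabla p,\qquad\mathbf B=\vartheta L(\boldsymbol\omega\times\mathbf u),\qquad L=\operatorname{curl}\Lambda\operatorname{curl}.\tag{4.1}$$

Here $\vartheta=\theta$ for the Casimir $H$, and $\vartheta=\theta H$ for the Casimir $\frac12H^2$, with $\theta>0$ constant.

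Let $\Lambda$ be a scalar Fourier multiplier with a positive, even symbol of polynomial growth. We assume

$$l(k):=k^2\Lambda(0,0,k)\ge c>0\qquad(k\ne0).$$

This includes the cases in which $L$ acts on mean-zero divergence-free fields as $\mathrm{Id}$, as $(1-\alpha^2\Delta)^s$ with $s\ge0$, or as $R^{16}\Delta^8$.

**Helical waves.** Call a solution *one-dimensional* if it depends only on $t$ and $x_3$. Then $m_3=U(t)$. Write

$$\zeta=m_1+im_2=\sum_k\zeta_ke^{ikx_3},\qquad K_k=(1+\alpha^2k^2)^{-j}.$$

With primes denoting $\partial_3$,

$$\boldsymbol\omega\times\mathbf u=(Um_1',\,Um_2',\,-m_1'u_1-m_2'u_2).$$

The third component has zero mean and is annihilated by $L$. Hence $B_3=0$, and $B_1+iB_2$ has Fourier coefficients $ik\,l(k)\vartheta U\zeta_k$.

The horizontal part of (4.1) is $\partial_t\zeta+U\zeta'=-iU(B_1+iB_2)$. The mean of the vertical part is $\dot U=\overline{B_1u_2-B_2u_1}$, and the remainder determines $p$. Thus (4.1) is equivalent to

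$$\dot\zeta_k=\big(\vartheta U^2k\,l(k)-ikU\big)\zeta_k,\qquad\dot U=-\vartheta U\sum_kk\,l(k)K_k|\zeta_k|^2.\tag{4.2}$$

With $\tau(t)=\int_0^t\vartheta U^2dt'$, it follows that

$$|\zeta_k|=|\zeta_k(0)|e^{k\,l(k)\tau},\qquad U^2+\sum_kK_k|\zeta_k|^2=\text{const},\qquad H=-4\pi^3\sum_kk|\zeta_k|^2.\tag{4.3}$$

**Theorem 4.1 (Blow-up and ill-posedness).** *The following hold for either Casimir and every $j\ge0$.*

1. *For every $T>0$ there are real-analytic data and a smooth solution of (4.1) on $[0,T_*)$, with $T_*\le T$, such that $\|\boldsymbol\omega(t)\|_2\to\infty$ as $t\to T_*$. Its energy is constant and its helicity stays bounded. It is the only one-dimensional solution with these data.*
2. *There are $C^\infty$ data with no one-dimensional solution in $C([0,T];H^1)$ for any $T>0$.*

*Consequently, there is no translation-invariant class of strong solutions, contained in $C_tH^1$, in which (4.1) is uniquely and globally solvable for all analytic data.*

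*Proof.* Fix $0<\tau_*\le1/l(1)$ and take

$$U(0)=1,\qquad\zeta(0)=e^{-ix_3}+\frac15\sum_{k\ge1}k^{-3/2}e^{-\tau_*k\,l(k)}e^{ikx_3}.$$

These data are analytic because $l\ge c$. By (4.3), $U^2$ and $H$ are explicit smooth functions of $\tau<\tau_*$. On $[0,\tau_*)$ they are bounded, and

$$U^2\ge1-\frac1{25}\sum_{k\ge1}k^{-3}>\frac12,\qquad\frac H{4\pi^3}\ge e^{-2}-\frac1{25}\sum_{k\ge1}k^{-2}>0 .$$

So $\dot\tau=\vartheta U^2$ is an autonomous scalar equation whose right side has a positive lower bound independent of $\tau_*$. Its unique solution reaches $\tau_*$ at a time $T_*\le C\tau_*$, which is at most $T$ when $\tau_*$ is small.

Define $U>0$ by (4.3), and put $\zeta_k(t)=\zeta_k(0)\exp\big(k\,l(k)\tau-ik\int_0^tU\big)$. Differentiation shows that (4.2) holds, and the solution is smooth for $t<T_*$. Conversely, every one-dimensional solution satisfies the same scalar equation, so it coincides with this one. As $t\to T_*$, monotone convergence gives

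$$\sum_{k\ge1}k^2|\zeta_k|^2\to\frac1{25}\sum_{k\ge1}k^{-1}=\infty .$$

This proves (1).

For (2), replace $e^{-\tau_*k\,l(k)}$ by $e^{-\sqrt k}$ in the data. Any one-dimensional solution has $\dot\tau(0)>0$, so $\tau(t)>0$ for small $t>0$. By (4.3), $|\zeta_k(t)|\to\infty$ as $k\to\infty$, which is impossible.

Finally, (4.1) and these data are invariant under translations in $x_1$ and $x_2$. A solution that is unique in a translation-invariant class is therefore one-dimensional, and by (1) it cannot be global. ∎

**Remark 4.2 (Viscosity).** Adding $\nu\Delta\mathbf m$ to (4.1) multiplies $|\zeta_k|$ by $e^{-\nu k^2t}$. Since $\tau(t)\ge c't$ for small $t$, part (2) persists whenever $l(k)/k\to\infty$. For such $L$, no Navier–Stokes-alpha regularization of any order $j$ restores well-posedness.

## 5 Conclusion

The formal identities of Casimir dissipation have different consequences in two and three dimensions. In 2D, the enstrophy dissipation controls the acceleration, and hence the strain along streamlines. This gives global regularity under (A) or (B). For every admissible time scale, weak solutions relax to the set of steady Euler flows at the initial energy. In 3D, helicity has no sign. The modification lowers it by amplifying waves of one handedness at a rate that is unbounded in the wavenumber, and this causes blow-up.

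**Outlook.** Several questions are not settled here.

- For exactly constant $\theta$ and flows with stagnation points, we obtain global weak solutions, their relaxation and the criterion (3.5). We do not prove global smoothness or uniqueness of weak solutions. The gap to condition (A) is one logarithm.
- The 2D results do not cover scale-selection operators $L$ of positive order.
- We do not show that the limit set in Theorem 1.4 is a single flow. It need not consist of enstrophy minimizers, since every steady Euler flow is a stationary solution.
- The 3D examples use a mean current. They do not exclude nonunique solutions that break the symmetry of the data.
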